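\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\overline{\N}}
\newcommand{\Ndiv}{\N^{\mathrm{div}}}
\newcommand{\DD}{\mathrm{Set}^{\N^{\mathrm{op}}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\lcm}{lcm}

\title[Quotient toposes via entrance times]{Quotient toposes of discrete dynamical systems via entrance times}
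\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Motivated by a problem of Lawvere, Hora and Kamio proved that the quotients of the topos of sets with an endofunction correspond to the ideals of the poset $\N\times\Ndiv$, and that every class of objects closed under finite limits and small colimits is a quotient. This paper gives a short, elementary proof of their full theorem.

The proof rests on one criterion: a subobject of a member of such a class is again a member exactly when its finite entrance times respect a bound that depends only on the class. This removes the original case analysis of non-periodic systems, including its well-founded recursion. Neither the generative order nor the theory of lax epimorphisms is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem and its answer}
A \emph{discrete dynamical system} is a set $X$ with a function $f\colon X\to X$. Which classes of these systems are closed under finite limits and small colimits? Three examples are the classes of systems in which
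\begin{itemize}
\item $f$ is a permutation,
\item $f$ permutes the subset $f^3(X)$,
\item every state falls into a cycle of odd length.
\end{itemize}
Hora and Kamio \cite[\S5.4]{HK} found the complete answer. Every such class is a quotient topos, and the classes correspond, preserving inclusion in both directions, to the ideals of $\N\times\Ndiv$. Here the first factor has the usual order and the second has the divisibility order. We give a simpler proof of this result (Theorem~\ref{thm:main}).

\subsection{Lawvere's problem and earlier work}
Lawvere \cite{Lawvere} asked how many quotients a Grothendieck topos can have, and how to describe them. Descriptions are known for hyperconnected quotients \cite{Rosenthal,Hora} and for essential quotients of presheaf toposes \cite{EV}. In general the quotients can form a proper class, as Kamio and Hora \cite{KH} showed for the actions of a free monoid on countably infinitely many generators. Discrete dynamical systems are the case of one generator.

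The only earlier proof of the classification that we know is the one in \cite{HK}. It sets up a \emph{generative order} on the objects of a topos, reduces to connected systems, and computes the order on these case by case. Its hardest case is that of systems without an infinite backward orbit, where a rank function is defined by well-founded recursion and used to cut out a suitable subtree. One of the two families of quotients is then constructed through lax epimorphisms \cite{AESV} of monoids.

\subsection{Technical novelty, the entrance time criterion}
Let $Q$ be a class closed under finite limits and small colimits. We attach to it a number $h\in\N\cup\{\infty\}$ and prove the following (Lemma~\ref{lem:entrance}).
\begin{quote}
A subsystem $S$ of a system $Y\in Q$ belongs to $Q$ if and only if every state of $Y$ that ever enters $S$ does so within $h$ steps.
\end{quote}
We apply the ``only if'' part to an image $f^{h+1}(X)\subset X$ and to the diagonal of $X\times X$. When $h$ is finite, this shows at once that $f$ permutes $f^h(X)$ for every $X\in Q$, whatever the shape of $X$. The ``if'' part then supplies generators for $Q$.

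The criterion and this use of it are the contribution of the paper. Several other ingredients are taken from \cite{HK}: prequotients, the systems $T_{a,b}$ and their embedding in a product, the condition that $f$ permute $f^h(X)$, and the treatment of periods (Proposition~\ref{prop:period} and the first half of Proposition~\ref{prop:closed}). Preimages, collapses and retracts are also used there to handle tails. What we call the height is the index of Drazin \cite{Drazin}. The second half of Proposition~\ref{prop:closed} uses the known formula for the Drazin inverse of an endofunction \cite[\S9]{GG}; see \cite{CLS} for the categorical theory. The idea of watching images and kernels stabilize comes from Fitting's lemma. We prove everything that we use from these sources.

\subsection{Prerequisites and notation}
Apart from basic facts on limits, colimits and adjunctions, we quote one result.

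\begin{theorem}[Special adjoint functor theorem, dual of {\cite[V.8]{MacLane}}]\label{thm:saft}
Let $\mathcal A$ be a locally small, cocomplete, well-copowered category with a small generating set. Then every functor from $\mathcal A$ to a locally small category that preserves small colimits has a right adjoint.
\end{theorem}

\begin{notation}
We write $\N=\{0,1,2,\dots\}$ and $\cN=\N\cup\{\infty\}$, with their usual orders. The poset $\Ndiv$ is $\N$ ordered by divisibility, so its bottom is $1$, its top is $0$, and its join is $\lcm$. An \emph{ideal} of a poset with finite joins is a non-empty, downward closed subset that is closed under binary joins.
\end{notation}

\section{Discrete dynamical systems}

\subsection{Definition and three examples}
We say \emph{system} for a discrete dynamical system, call its elements \emph{states}, and always write $f$ for its endofunction. A morphism is a function commuting with $f$; in particular, $f$ is itself a morphism. A \emph{subsystem} is a subset closed under $f$. Systems form the presheaf topos $\DD$, in which limits and colimits are computed on underlying sets. The one-point system is denoted by $\one$.

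\begin{example}[Cycles]
For $b\in\N$, let $C_b=(\Z/b\Z,+1)$. Thus $C_1=\one$ and $C_0=(\Z,+1)$.
\end{example}

\begin{example}[Countdowns]
For $h\in\cN$, let $\Omega_h=\{n\in\N\mid n\le h\}$ with $f(n)=\max(n-1,0)$.
\end{example}

\begin{example}[Cycles with a tail]\label{ex:T}
For $a,b\in\N$, let $T_{a,b}$ be the subsystem
\[
T_{a,b}=\{(k,-k)\mid 1\le k\le a\}\cup(\{0\}\times C_b)\ \subset\ \Omega_a\times C_b .
\]
It is a copy of $C_b$ with a path of $a$ further states leading into it. Every state of $\Omega_a\times C_b$ enters $T_{a,b}$ within $a$ steps.
\end{example}

\subsection{Period and height}

\begin{definition}[Period]
If the sequence $x,f(x),f^2(x),\dots$ falls into a finite cycle, the \emph{period} $\per(x)$ is the length of that cycle. Otherwise $\per(x)=0$.
\end{definition}

In both cases, for every $m\in\N$,
\begin{equation}\label{eq:period}
\per(x)\text{ divides }m\iff f^{k+m}(x)=f^k(x)\text{ for all sufficiently large }k.
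\end{equation}
Hence $\per(u(x))$ divides $\per(x)$ for every morphism $u$, and a state $(x,y)$ of a product has period $\lcm(\per(x),\per(y))$.

\begin{definition}[Height]
The \emph{height} $\hgt(X)$ of a system $X$ is the least $a\in\N$ such that $f$ restricts to a permutation of $f^a(X)$. It is $\infty$ if there is no such $a$.
\end{definition}

If $f$ permutes $f^a(X)$, then $f^h(X)=f^a(X)$ for all finite $h\ge a$. So for $h\in\N$, we have $\hgt(X)\le h$ if and only if $f$ permutes $f^h(X)$.

\begin{example}\label{ex:invariants}
Every state of $T_{a,b}$ has period $b$, and $\hgt(T_{a,b})=a$. Indeed, $f^k(T_{a,b})=T_{a-k,b}$ for $k\le a$, and $f$ permutes this set exactly when $k=a$.
\end{example}

\section{List of the quotients}

In this section we attach a class of systems to each ideal. Section~\ref{sec:main} shows that these classes are exactly the quotients.

\subsection{Quotients and prequotients}
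Subcategories are assumed to be full and closed under isomorphism, and are identified with their classes of objects.

\begin{definition}
A subcategory of $\DD$ is a \emph{quotient} if its inclusion preserves finite limits and has a right adjoint. It is a \emph{prequotient} if it is closed under finite limits and small colimits.
\end{definition}

Every quotient is a prequotient. Indeed, a coreflective subcategory of $\DD$ is closed under colimits and has finite limits, and for a quotient these limits agree with those of $\DD$.

\subsection{The class attached to an ideal}
In $\N\times\Ndiv$, the element $(a,b)$ is the join of $(a,1)$ and $(0,b)$. An ideal therefore contains $(a,b)$ if and only if it contains both of these. It follows that the ideals of $\N\times\Ndiv$ are exactly the sets
\[
I(h,P)=\{a\in\N\mid a\le h\}\times P,
\]
where $h\in\cN$ and $P$ is an ideal of $\Ndiv$. Moreover, $I(h,P)\subset I(h',P')$ if and only if $h\le h'$ and $P\subset P'$.

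\begin{definition}
For $h\in\cN$ and an ideal $P$ of $\Ndiv$, let $Q(h,P)$ be the class of systems $X$ such that $\hgt(X)\le h$ and $\per(x)\in P$ for all $x\in X$.
\end{definition}

\begin{proposition}\label{prop:closed}
The class $Q(h,P)$ is a prequotient.
\end{proposition}
\begin{proof}
We treat the two conditions separately.

\emph{Period.} Since $P$ is an ideal, \eqref{eq:period} shows that the condition on periods passes to finite products, subsystems, coproducts and surjective images. This suffices, because a finite limit is a subsystem of a finite product, and a colimit is a surjective image of a coproduct.

\emph{Height.} We may assume $h<\infty$. If $\hgt(X)\le h$, let $\sigma$ be the permutation of $f^h(X)$ induced by $f$, and put
\[
g_X=\sigma^{-(h+1)}\circ f^h\colon X\to X .
\]
This is a morphism, and $f^{h+1}g_X=f^h$. A morphism $u\colon X\to Y$ between systems of height at most $h$ restricts to a map $f^h(X)\to f^h(Y)$ that commutes with $\sigma$, hence with $\sigma^{-1}$. So $ug_X=g_Yu$.

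Let $Z$ be the limit or colimit of a diagram of such systems. The morphisms $g_X$ then induce an endomorphism $g$ of $Z$ with $f^{h+1}g=f^h$. As $g$ commutes with $f$, it maps $f^h(Z)$ into itself, and the equation says that it is inverse to $f$ on that set. Thus $\hgt(Z)\le h$.
\end{proof}

\begin{example}[The three families of {\cite[\S3]{HK}}]\label{ex:families}
If $0\in P$, then $P=\Ndiv$. So the classes $Q(h,P)$ are the following.
\begin{enumerate}
\item The class $Q(\infty,\Ndiv)$ of all systems.
\item For $h<\infty$, the class $Q(h,\Ndiv)$ of systems in which $f$ permutes $f^h(X)$.
\item For $0\notin P$, the class of systems in which every state reaches, within $h$ steps, a finite cycle whose length lies in $P$. (When all periods are positive, $f$ permutes a subsystem exactly when that subsystem is a union of cycles.) Such an ideal $P$ consists of the positive integers in which each prime $p$ has exponent at most $\alpha(p)=\sup\{k\mid p^k\in P\}$, and every function $\alpha$ from the primes to $\cN$ occurs.
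\end{enumerate}
\end{example}

\section{Entrance time}

Throughout this section, $Q$ is a prequotient. It contains $\one$ and is closed under the following constructions.
\begin{description}
\item[Images] The image of a morphism between systems in $Q$ is the coequalizer of its kernel pair. In particular, $Q$ is closed under retracts, which are images of idempotents.
\item[Preimages] If $u\colon X\to Y$ is a morphism and $S\subset Y$, with $X,Y,S\in Q$, then $u^{-1}(S)\in Q$, being a pullback.
\item[Collapses] If $S\subset Y$ are both in $Q$, then so is the pushout $Y/S$ of $\one\leftarrow S\to Y$. It is obtained from $Y$ by replacing $S$ with a single fixed point.
\end{description}

\begin{definition}
The \emph{height of $Q$} is $h_Q=\sup\{n\in\N\mid\Omega_n\in Q\}\in\cN$.
\end{definition}

We have $\Omega_0=\one$ and $\Omega_n=f(\Omega_{n+1})$, and $\Omega_\infty$ is the colimit of $\Omega_0\subset\Omega_1\subset\cdots$. Therefore
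\begin{equation}\label{eq:omega}
\Omega_n\in Q\quad\text{for every }n\in\cN\text{ with }n\le h_Q .
\end{equation}

\begin{definition}
For a subsystem $S\subset Y$, the \emph{entrance time} $\tau_S(y)$ of a state $y\in Y$ is the least $n\in\N$ with $f^n(y)\in S$. It is $\infty$ if there is no such $n$.
\end{definition}

If we regard $\infty$ as a fixed point, then $\tau_S$ is a morphism $Y\to\Omega_\infty\sqcup\one$. It is the usual characteristic morphism of $S$.

\begin{lemma}[Entrance time criterion]\label{lem:entrance}
Let $Y\in Q$, and let $S\subset Y$ be a subsystem. Then $S\in Q$ if and only if every finite value of $\tau_S$ is at most $h_Q$.
\end{lemma}
\begin{proof}
If the bound holds, then $\tau_S$ is a morphism $Y\to\Omega_{h_Q}\sqcup\one$, whose target is in $Q$ by \eqref{eq:omega}. The subsystem $S$ is the preimage of $\{0\}\cong\one$, so $S\in Q$.

Conversely, let $S\in Q$ and $\tau_S(y)=n<\infty$. The preimage $Y'=(f^n)^{-1}(S)$ belongs to $Q$ and contains $S$ and $y$. Hence $Y'/S\in Q$. The entrance time induces a morphism $Y'/S\to\Omega_n$, which has the section
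\[
\Omega_n\to Y'/S,\qquad k\mapsto[f^{n-k}(y)].
\]
This section is a morphism because $[f^n(y)]$ is the collapsed fixed point. So $\Omega_n$ is a retract of $Y'/S$. It therefore belongs to $Q$, and $n\le h_Q$.
\end{proof}

\section{Classification of the quotients}\label{sec:main}

Until subsection~\ref{sub:main}, we fix a prequotient $Q$ and put
\[
h=h_Q,\qquad P=\{b\in\N\mid C_b\in Q\}.
\]
We show that $Q=Q(h,P)$ and that $Q$ is a quotient.

\subsection{Bounding height and period}

\begin{proposition}\label{prop:height}
Every $X\in Q$ has height at most $h$.
\end{proposition}
\begin{proof}
We may assume $h<\infty$. We apply Lemma~\ref{lem:entrance} twice.

The image $f^{h+1}(X)\subset X$ belongs to $Q$, and every state of $X$ enters it. So every state enters it within $h$ steps, that is, $f^h(X)\subset f^{h+1}(X)$. Thus $f$ maps $f^h(X)$ onto itself.

The diagonal of $X\times X$ is isomorphic to $X$, so it belongs to $Q$. If $f^{h+1}(x)=f^{h+1}(y)$, then $(x,y)$ enters the diagonal. It does so within $h$ steps, that is, $f^h(x)=f^h(y)$. Thus $f$ is injective on $f^h(X)$.
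\end{proof}

\begin{proposition}\label{prop:period}
If $x\in X\in Q$, then $\per(x)\in P$. Moreover, $P$ is an ideal of $\Ndiv$.
\end{proposition}
\begin{proof}
Let $L\in Q$ be the colimit of $X\xrightarrow{f}X\xrightarrow{f}\cdots$. Write $[y,n]$ for the class of the state $y$ of the $n$-th copy of $X$. Then $f$ is a permutation of $L$, with inverse $[y,n]\mapsto[y,n+1]$. Also, $[y,0]=[y',0]$ if and only if $f^k(y)=f^k(y')$ for all large $k$.

Put $z=[x,0]$ and $b=\per(x)$. By \eqref{eq:period}, $f^m(z)=z$ if and only if $b$ divides $m$. So the orbit $S=\{f^j(z)\mid j\in\Z\}$ is isomorphic to $C_b$. No state outside $S$ ever enters $S$, so $S\in Q$ by Lemma~\ref{lem:entrance}. Hence $b\in P$.

For the second claim, $1\in P$ since $C_1=\one$. If $b,c\in P$, the first claim applied to $C_b\times C_c$ gives $\lcm(b,c)\in P$. If $d$ divides $b\in P$, then $C_d$ is the coequalizer of $f^d,\id\colon C_b\to C_b$, so $d\in P$.
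\end{proof}

Together, the two propositions give $Q\subset Q(h,P)$.

\subsection{Construction of generators}

\begin{lemma}\label{lem:cover}
Every state $x$ of a system $X\in Q(h,P)$ lies in a countable subsystem that belongs to $Q$.
\end{lemma}
\begin{proof}
Let $b=\per(x)$, so that $C_b\in Q$.

If $h=\infty$ and $b=0$, then $\{f^n(x)\mid n\in\N\}$ is isomorphic to the subsystem $\N\subset C_0$. This belongs to $Q$ by Lemma~\ref{lem:entrance}, whose condition is vacuous for $h=\infty$.

Otherwise, there is a subsystem $C\cong C_b$ of $X$ such that $a=\tau_C(x)$ is finite and at most $h$. Indeed, if $h<\infty$, take the two-sided orbit of $f^h(x)$ under the permutation that $f$ induces on $f^h(X)$. If $h=\infty$ and $b>0$, take the cycle into which $x$ falls. The states $f^i(x)$ with $0\le i<a$ have distinct positive entrance times, so
\[
\{f^i(x)\mid 0\le i<a\}\cup C\ \cong\ T_{a,b}.
\]
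Now $\Omega_a\times C_b\in Q$ by \eqref{eq:omega}, and all its states enter $T_{a,b}$ within $a\le h$ steps (Example~\ref{ex:T}). So $T_{a,b}\in Q$ by Lemma~\ref{lem:entrance}.
\end{proof}

\begin{proposition}\label{prop:equal}
We have $Q=Q(h,P)$, and $Q$ is a quotient.
\end{proposition}
\begin{proof}
Let $X\in Q(h,P)$. Taking a coproduct of the subsystems given by Lemma~\ref{lem:cover}, we obtain a surjection $A\to X$ with $A\in Q\subset Q(h,P)$. By Proposition~\ref{prop:closed}, the kernel pair $A\times_XA$ is again in $Q(h,P)$, so it too receives a surjection from some $B\in Q$. Then $X$ is the coequalizer of the two composites $B\to A\times_XA\rightrightarrows A$, and hence $X\in Q$.

The inclusion $Q\to\DD$ preserves finite limits and small colimits, and $Q$ is locally small and cocomplete. Since the inclusion preserves pushouts, it preserves epimorphisms. So the epimorphisms of $Q$ are surjective, and $Q$ is well-copowered. The countable systems in $Q$ form a set up to isomorphism, and they generate $Q$ by Lemma~\ref{lem:cover}. By Theorem~\ref{thm:saft}, the inclusion has a right adjoint.
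\end{proof}

\subsection{Main theorem}\label{sub:main}

\begin{theorem}[Hora--Kamio \cite{HK}]\label{thm:main}
The prequotients of $\DD$ are exactly its quotients. The assignment
\[
Q\longmapsto I_Q=\{(a,b)\in\N\times\Ndiv\mid T_{a,b}\in Q\}
\]
is an isomorphism from the poset of quotients of $\DD$ to the poset of ideals of $\N\times\Ndiv$, both ordered by inclusion. Its inverse is $I(h,P)\mapsto Q(h,P)$.
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:closed} and~\ref{prop:equal}, the prequotients are exactly the classes $Q(h,P)$, and all of them are quotients. By Example~\ref{ex:invariants}, $I_{Q(h,P)}=I(h,P)$. Since every ideal is $I(h,P)$ for a unique pair $(h,P)$, the two assignments are mutually inverse. Both preserve inclusion.
\end{proof}

\begin{corollary}
The quotients of $\DD$ are the classes listed in Example~\ref{ex:families}, and there are $2^{\aleph_0}$ of them.
\end{corollary}
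\begin{proof}
Only the count remains. A countable poset has at most $2^{\aleph_0}$ ideals, and the functions $\alpha$ of Example~\ref{ex:families} give that many.
\end{proof}

\section{Where did the difficulties go?}

We close by locating two steps of the original proof in the present one.

\subsection{Systems without an infinite backward orbit}
The hardest case in \cite[\S5.3.2]{HK} is to show that a connected system $X$ receiving no morphism from $C_0$ generates the whole topos. Such a system has no finite cycle, so its periods are $0$. It has no non-empty subsystem permuted by $f$, so its height is $\infty$. By Propositions~\ref{prop:height} and~\ref{prop:period}, a prequotient $Q$ containing $X$ has $h_Q=\infty$ and contains $C_0$. By Lemma~\ref{lem:entrance} it contains the free system $\N\subset C_0$, and hence every system. The long tails that \cite{HK} finds with a rank function come here from the entrance times into the images $f^n(X)$ and into the diagonal.

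\subsection{Monoid epimorphisms}
In \cite[\S6.2]{HK}, the quotient $Q(h,\Ndiv)$ with $h<\infty$ is obtained from a lax epimorphism from $\N$ to the monoid
\[
\langle x,y\mid xy=yx,\ x^{h+1}y=x^h,\ xy^2=y\rangle .
\]
These relations are the defining equations of a Drazin inverse, and $y$ acts as the map $g_X$ of Proposition~\ref{prop:closed}. The classification needs only that every morphism commutes with this map, which can be read off from its formula.

\end{document}
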